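# Fractional Hypertree Width versus Submodular Width: Binary Trees Are the Only Obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fractional hypertree width and submodular width are two central tractability criteria for constraint satisfaction with unbounded arity. Marx showed that the second can be bounded while the first is not. We prove that every such separation requires one particular pattern: the root-to-leaf paths of a large complete binary tree. If a hypergraph has adaptive or submodular width $k$ and contains no such tree with more than $t$ levels, then its fractional hypertree width is $O(tk\log^2(2k))$. This is optimal up to one logarithmic factor. We deduce an exact description of the hereditary restrictions on edges of size at least three under which the two widths are bounded together. We also show that, under bounded multi-intersection, bounded submodular width is equivalent to bounded hypertree width.

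## 1. Introduction

The complexity of a constraint satisfaction problem (CSP) depends on the hypergraph formed by its constraint scopes. For bounded arity, Grohe [6] showed that a single invariant, treewidth, governs both polynomial-time solvability and fixed-parameter tractability. For unbounded arity there is a hierarchy of invariants:

$$\mathit{adw}\le \mathit{subw}\le \mathit{fhw}\le \mathit{ghw}\le \mathit{hw}\le 3\,\mathit{ghw}+1 .$$

These are the adaptive, submodular, fractional hypertree, generalized hypertree and hypertree width [1, 5, 7, 16, 17]. Bounded $\mathit{fhw}$ gives a polynomial-time algorithm along one decomposition that depends only on the hypergraph [7, 15]. Bounded $\mathit{subw}$ characterizes fixed-parameter tractability under the Exponential Time Hypothesis (ETH). It is equivalent to bounded $\mathit{adw}$ [17, Theorems 1.4 and 1.5].

The two criteria differ, and Marx's separating example [16] is built from the following pattern.

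**Definition 1.** A *tree of height $h$* in a hypergraph $H$ is a set of distinct vertices, arranged as a complete binary tree with $h$ levels, such that:

1. each *branch* (root-to-leaf path) is contained in some edge of $H$, called a *witness* of the branch;
2. no edge of $H$ contains two of these vertices that are not on a common branch.

Thus the maximal edges of the subhypergraph induced by these vertices are exactly the branches. The *branching height* $\mathit{bh}(H)$ is the largest height of a tree in $H$.

**Example 1** (after Marx [16]). Let the vertices of $M_\ell$ be the nodes of a complete binary tree with $\ell$ levels. Its edges are the branches, and the pairs of nodes on a common level with at most two nodes between them. Then $\mathit{adw}(M_\ell)\le137$ and $\mathit{fhw}(M_\ell)\ge \ell/8$ (Lemma 12). The VC dimension is at most 2, because an edge that contains two nodes of a branch also contains all their ancestors. ◇

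Several works find classes on which no such gap occurs. Lanzinger treated hypergraphs of degree 2 [10] and gave further sufficient conditions in terms of routing [11]. Closest to this paper, he proved that bounded $\mathit{fhw}$ and bounded $\mathit{subw}$ are equivalent on classes of bounded incidence degeneracy and on classes of bounded independence number [12]. These two parameters also control the rounding of fractional separators by Korchemna, Lokshtanov, Saurabh, Surianarayanan and Xue [9].

These results leave open what causes the gap in general. To our knowledge, the question was open even under the *bounded multi-intersection property* (BMIP), where any $c$ distinct edges share at most $d$ vertices. BMIP bounds neither parameter of [12], even at width 1. To see this, take a projective plane, give each line a private vertex, and add one edge containing all points.

Our goal is to answer the general question, and our starting point is an idea of Gottlob, Lanzinger, Pichler and Razgon [4]. They show that under BMIP, weight dispersed over light edges can substantially cover only few vertices. They then refine a cover along edge intersections, and the intersection bound limits the depth of this refinement. We prove a version of this principle for all orders of magnitude of the weights at once. The depth of the refinement is now limited by the branching height.

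Our results are the following.

- Every hypergraph $H$ with $\mathit{bh}(H)\le t$ and $\mathit{adw}(H)\le k$ has $\mathit{fhw}(H)=O(tk\log^2(2k))$ (Theorem 3). Hence *every* class with bounded $\mathit{subw}$ and unbounded $\mathit{fhw}$ contains trees of all heights. Bounded branching height includes both cases of [12], BMIP, and bounded ladder index (Lemma 2).
- There are hypergraphs with $\mathit{fhw}=\Omega(tk\log k)$ (Theorem 13). Moreover, excluding a tree is the only hereditary restriction on large edges that closes the gap (Theorem 14).
- Under BMIP, and more generally for bounded ladder index, all five widths are bounded together (Corollary 9). Assuming ETH, Grohe's theorem extends to these classes with hypertree width in place of treewidth (Corollary 10).

Section 2 fixes notation. Section 3 proves the main theorem, with its two central lemmas deferred to Sections 3.2 and 3.3. Section 4 contains the consequences and the lower bounds, and Section 5 lists open questions.

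## 2. Preliminaries

**General notation.** Logarithms are binary, and $O(\cdot)$ hides only absolute constants. We write $|I|$ for the length of an interval $I$.

**Hypergraphs.** Hypergraphs $H=(V,E)$ are finite and nonempty, with no empty edges and no isolated vertices. Two distinct vertices are *adjacent* if they share an edge. Paths and components refer to this relation. For $X\subseteq V$, let $E(X)$ be the set of edges meeting $X$, and let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$. The subhypergraph *induced* by $X$ has the edges $e\cap X$ for $e\in E(X)$.

For an edge weight function $\gamma\colon E\to\mathbb R_{\ge0}$, put $\gamma(F)=\sum_{e\in F}\gamma(e)$ for $F\subseteq E$, and $\gamma(v)=\sum_{e\ni v}\gamma(e)$. The *weight* of $\gamma$ is $\gamma(E)$. We say that $\gamma$ *covers* $X$ if $\gamma(v)\ge1$ for all $v\in X$. The least weight of a cover of $X$ is $\rho^*(X)$. A *fractional independent set* is a function $\mu\colon V\to\mathbb R_{\ge0}$ with $\mu(e)=\sum_{v\in e}\mu(v)\le1$ for all edges $e$.

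**Widths.** A *tree decomposition* assigns bags of vertices to the nodes of a tree. Every edge must lie in a bag, and the bags containing any given vertex must form a subtree. The *$f$-width* of $H$ is the minimum, over all tree decompositions, of the largest value of $f$ on a bag.

The $\rho^*$-width is $\mathit{fhw}(H)$, and integral covers give $\mathit{ghw}(H)$. The supremum of the $\mu$-width over all fractional independent sets $\mu$ is $\mathit{adw}(H)$. It is at least 1. For $\mathit{subw}$ and $\mathit{hw}$ we need only the facts quoted from the literature.

We use two standard observations.

**(F1)** *Let $\pi$ be a probability distribution on $E$. Every tree decomposition has a bag $B$ such that $\pi(E(C))\le\frac12$ for each component $C$ of $H-B$.* To see this, assign every edge to a bag containing it and take a weighted centroid of the tree.

**(F2)** *Starting with $C=V$, recursively partition $C$ into a set $X$ and sets $C_1,\dots,C_j$ with no adjacencies between different $C_i$. If the recursion terminates, the bags $N(C)\cup X$ form a tree decomposition.* This follows from $N(C_i)\subseteq N(C)\cup X$.

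**Branching height.** A hypergraph is a *$(c,d)$-hypergraph*, where $c\ge2$, if any $c$ distinct edges share at most $d$ vertices. Its *ladder index* is the largest $\lambda$ for which there are vertices $v_1,\dots,v_\lambda$ and edges $e_1,\dots,e_\lambda$ with $v_i\in e_j$ exactly when $i\le j$. A $(c,d)$-hypergraph has ladder index less than $c+d$.

**Lemma 2.** *The branching height of $H$ is at most each of the following:*

1. *$1+\log a$, if no closed neighbourhood contains more than $a$ pairwise non-adjacent vertices;*
2. *the ladder index of $H$;*
3. *$d+\lceil\log c\rceil$, if $H$ is a $(c,d)$-hypergraph.*

In (1), one can take $a$ to be the independence number or the maximum degree. If the incidence graph is $\kappa$-degenerate, then $H$ is a $(\kappa+1,\kappa)$-hypergraph and (3) applies.

*Proof.* Consider a tree of height $h$. Its $2^{h-1}$ leaves are pairwise non-adjacent and lie in the closed neighbourhood of the root. This proves (1).

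For (2), let $v_1,\dots,v_h$ be a branch, starting at the root, with witness $e_h$. For $j<h$, let $e_j$ witness a branch through the sibling of $v_{j+1}$. These vertices and edges form a ladder.

For (3), assume $h>d$. The vertices $v_1,\dots,v_{d+1}$ lie on $2^{h-d-1}$ branches, whose witnesses are distinct. Hence $2^{h-d-1}<c$. ∎

## 3. Bounding the Fractional Hypertree Width

### 3.1. The main combinatorial result

**Theorem 3.** *If $\mathit{bh}(H)\le t$ and $\mathit{adw}(H)\le k$, then $\mathit{fhw}(H)=O(tk\log^2(2k))$.*

Since $\mathit{adw}\le\mathit{subw}$, the same bound holds when $\mathit{subw}(H)\le k$.

Small adaptive width will provide a weight function that separates the hypergraph fractionally. The difficulty is to turn it into a set of vertices that has a cheap cover. As in [9], we do this by cutting at a threshold.

**Definition 4.** Let $\gamma$ be an edge weight function and $U\subseteq V$. A *$\gamma$-layout* of $U$ assigns to each $v\in U$ a nonempty closed interval $I_v\subseteq\mathbb R$ with $|I_v|\le\gamma(v)$, such that adjacent vertices receive intersecting intervals. The *slice* at $r$ is $S_r=\{v\in U: r\in I_v\}$.

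Suppose first that all the weights $\gamma(v)$ are close to one number $\varepsilon$. We can then cover $S_r$ by multiplying the weights of the edges meeting it by about $1/\varepsilon$. An edge meets $S_r$ with probability $O(\varepsilon)$ for uniform $r\in(0,1)$, so the expected cost is $O(\gamma(E))$.

In general this cost is paid once for each order of magnitude among the weights, and their number is unbounded. The next lemma removes this dependence. Its proof is in Section 3.2.

**Lemma 5.** *Let $\mathit{bh}(H)\le t$, and let $\gamma$ have weight at most $W$, where $W\ge1$. Every $\gamma$-layout has a slice $S_r$ with $0<r<1$ and $\rho^*(S_r)=O(tW\log(2W))$.*

The remainder of this subsection uses established techniques. These are the duality between flows and separators [17], ball growing [13] as adapted to hypergraphs in [9], and the recursion of Robertson and Seymour [18].

The *length* of a path is the sum of $\gamma(v)$ over its vertices. For edges $e,f$, let $\mathrm{dist}(e,f)$ be the least length of a path from a vertex of $e$ to a vertex of $f$, or $\infty$ if there is none.

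**Lemma 6.** *Let $\mathit{adw}(H)\le k$, and let $\pi$ be a probability distribution on $E$. There is an edge weight function $\gamma$ of weight $k$ such that $\mathbb E\,[\min(1,\mathrm{dist}(e,f))]\ge\frac14$, where $e,f$ are drawn independently from $\pi$.*

*Proof.* Consider the following finite zero-sum game. The maximizer chooses an edge $g$. The minimizer chooses, for each pair $(e,f)$, either a path $P$ from $e$ to $f$ or *failure*, in which case $P=\emptyset$. The payoff is $\Pr[\text{failure}]+k\,\mathbb E|P\cap g|$. Against the mixed strategy $\gamma/k$, a best reply has payoff $\mathbb E[\min(1,\mathrm{dist}(e,f))]$.

Suppose that the lemma is false. By the minimax theorem, the minimizer has a mixed strategy with $p+k\mu(g)<\frac14$ for all $g\in E$. Here $p$ is the probability of failure and $\mu(v)=\Pr[v\in P]$. Then $4k\mu$ is a fractional independent set, so some tree decomposition has $\mu(B)\le\frac14$ for all bags $B$.

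Choose $B$ by (F1). Every edge meets at most one component of $H-B$. Hence $e$ and $f$ meet a common component with probability at most $\frac12$. Therefore $P$ meets $B$ with probability at least $\frac12-p>\frac14$, which contradicts $\mu(B)\le\frac14$. ∎

**Lemma 7.** *Let $\mathit{bh}(H)\le t$ and $\mathit{adw}(H)\le k$. For every probability distribution $\pi$ on $E$, there is a set $S$ with $\rho^*(S)=O(tk\log^2(2k))$ such that $\pi(E(C))\le\frac{15}{16}$ for every component $C$ of $H-S$.*

*Proof.* Take $\gamma$ from Lemma 6, and call $X\subseteq V$ *small* if $\pi(E(X))\le\frac{15}{16}$. If all of $X$ is reachable from one vertex by paths of length at most $\frac1{16}$, then $X$ is small. Otherwise the expectation in Lemma 6 would be at most $\frac18+1-(\frac{15}{16})^2<\frac14$.

Let $J$ be the least positive integer with $2^{J-1}>64Jk$, and let $\delta=1/(32J)$. Then $J=O(\log(2k))$. Start with $S=\{v:\gamma(v)\ge\delta\}$, which is covered by $\gamma/\delta$. While $H-S$ has a component $C$ that is not small, perform the following round. There is at most one such component.

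*Choosing a ball.* Fix $x\in C$, and let $D(v)$ be the least length of a path from $x$ to $v$ inside $C$. For $1\le i\le J$, put

$$B_i=\{v\in C: D(v)\le2i\delta\},\qquad w_i=\gamma(E(B_i)).$$

The set $B_J$ is small, so $B_1\ne C$. Hence some $u\in B_1$ has a neighbour in $C\setminus B_1$, which forces $D(u)>\delta$. A chordless shortest path from $x$ to $u$ lies in $B_1$ and meets each edge at most twice. Thus $w_1\ge\delta/2$. Since $w_J\le k<2^{J-1}\delta/2$, there is an $i<J$ with $w_{i+1}\le2w_i$.

*Cutting it off.* The intervals $I_v=[D(v)-\gamma(v),D(v)]$ form a $\gamma$-layout of $C$. Restrict the layout to $B_{i+1}$ and the weights to $E(B_{i+1})$. Shift the intervals by $-2i\delta$, and scale intervals and weights by $1/\delta$. Now apply Lemma 5 with $W=2w_i/\delta\ge1$. We obtain $\theta\in(2i\delta,(2i+1)\delta)$ such that $S'=\{v\in C:\theta\in I_v\}$, which is a subset of $B_{i+1}$, satisfies

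$$\rho^*(S')=O\!\left(t\,\frac{w_i}{\delta}\,\log\frac{4k}{\delta}\right).$$

Add $S'$ to $S$.

*Total cost.* In each component of $C\setminus S'$, either all intervals lie below $\theta$ or all lie above it. Components of the first kind lie in $B_J$ and are small. The intervals of the vertices in $B_i$ lie below $\theta$. So the component treated in the next round is a proper subset of $C$, and no edge meets both it and $B_i$.

The process therefore terminates, and the sets $E(B_i)$ chosen in different rounds are disjoint. Their weights $w_i$ sum to at most $k$. The final set satisfies $\rho^*(S)=O(t(k/\delta)\log(4k/\delta))=O(tk\log^2(2k))$. ∎

*Proof of Theorem 3.* Let $s$ be the bound of Lemma 7. We apply (F2) and maintain $\rho^*(N(C))\le16(s+1)$.

Given $C\neq\emptyset$, let $y$ be an optimal cover of $N(C)$. Apply Lemma 7 to $\pi=y/y(E)$, or to any $\pi$ if $y=0$, to obtain $S$. Choose $x\in C$, put $X=C\cap(S\cup\{x\})$, and recurse on the components $C_i$ of $C\setminus X$.

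Each $C_i$ lies in a component $C'$ of $H-S$, and

$$N(C_i)\subseteq S\cup\{x\}\cup(N(C)\cap C').$$

The last set is covered by the restriction of $y$ to $E(C')$, which has weight at most $15(s+1)$. So the invariant is preserved, and every bag has $\rho^*\le17(s+1)$. ∎

### 3.2. Proof of Lemma 5

We first place the vertices in nested families of intervals. For this we use two standard devices from harmonic analysis: shifted dyadic grids and a stopping rule for heavy intervals. Set

$$K=8W,\qquad L=\lceil4\log(24K)\rceil,\qquad b=2^L .$$

Let $U$ be the vertex set of the layout. We ignore edges that miss $U$. For every other edge $e$, the intervals $I_v$ with $v\in e\cap U$ intersect pairwise, so they contain a common point $p(e)$. For $Q\subseteq\mathbb R$, let $\gamma[Q]$ be the total weight of the edges with $p(e)\in Q$.

**Cells.** For $\sigma\in\{0,\frac13\}$, a *$\sigma$-cell* is an interval $[\sigma+i2^{-j},\sigma+(i+1)2^{-j})$ with integers $i$ and $j\ge0$. A cell $Q$ is *heavy* if $\gamma[Q]>K|Q|$. A $\sigma$-cell is *clean* if it is contained in no heavy $\sigma$-cell. For each $\sigma$, the maximal heavy cells are disjoint. Hence the union of all heavy cells has measure at most $2W/K=\frac14$.

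Vertices with $\gamma(v)\ge\frac16$ are covered by $6\gamma$. If $\gamma(v)=0$, then $I_v$ is a single point, which a random threshold avoids almost surely. We set both kinds of vertices aside, together with those whose interval misses $(0,1)$.

For each remaining vertex $v$, choose $j$ with $3\gamma(v)<2^{-j}\le6\gamma(v)$. At length $2^{-j}$, every endpoint of a $0$-cell is at distance at least $2^{-j}/3$ from every endpoint of a $\frac13$-cell. So for at least one $\sigma$ there is a $\sigma$-cell $Q(v)$ of length $2^{-j}$ with

$$I_v\subseteq Q(v),\qquad \gamma(v)\ge|Q(v)|/6 .$$

We will choose $r$ outside all heavy cells. We may therefore discard every $v$ for which $Q(v)$ is not clean. Sort the remaining vertices into $2L$ *classes* according to $\sigma$ and $j\bmod L$.

**Pieces.** Fix a class, and consider only cells with its values of $\sigma$ and $j \bmod L$. They form a forest under inclusion, in which each cell has $b$ children.

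For each cell $Q$, process the vertices $v$ of the class with $Q(v)=Q$ in any order. Consider the edges containing $v$ that do not yet belong to a piece of $Q$. If their total weight is at least $|Q|/12$, they form a new *piece* of $Q$, with *owner* $v$. Let $F_Q$ be the union of the pieces of $Q$. The construction has three properties.

- **(P1)** A cell with a piece is clean and meets $(0,1)$. All $e\in F_Q$ have $p(e)\in Q$.
- **(P2)** The pieces of $Q$ are disjoint and have weight at least $|Q|/12$ each. Hence there are at most $12K$ of them.
- **(P3)** Every vertex $v$ of the class with $Q(v)=Q$ receives weight at least $|Q|/12$ from $F_Q$.

For a vertex that owns no piece, (P3) holds because $\gamma(v)\ge|Q|/6$.

The following is our counterpart of the light-edge lemma of [4]. We prove it in Section 3.3.

**Lemma 8.** *For each class, $\sum_Q\gamma(F_Q)\le13tW$.*

*Proof of Lemma 5.* For $r\in(0,1)$, let $\nu_r$ be the sum, over all classes and all their cells $Q\ni r$, of $(12/|Q|)\,\gamma|_{F_Q}$. By (P3), $\nu_r$ covers every vertex of $S_r$ that belongs to a class. By Lemma 8, the expected weight of $\nu_r$ for uniform $r$ is at most

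$$2L\cdot12\cdot13tW=312LtW .$$

With probability at least $\frac12$, the weight is at most twice this bound. With probability at least $\frac34$, the point $r$ lies in no heavy cell and in no interval of a vertex of weight zero. For an $r$ with both properties, $6\gamma+\nu_r$ covers $S_r$. Its weight is at most $6W+624LtW=O(tW\log(2W))$. ∎

### 3.3. Proof of Lemma 8

We refine the edge set by intersecting it with one piece after another. A rank argument shows that, with at most $t$ exceptions, each piece containing $e$ predicts the next cell containing $p(e)$. The argument resembles Littlestone's analysis of mistake bounds [14]. Since the weight is dispersed, a typical edge cannot be predicted often.

Call a cell *active* if it has a piece. Fix a depth in the forest that is greater than the depth of every active cell. We consider only edges that lie in at least one piece.

**Records.** The *record* of an edge $e$ is the sequence

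$$Q_0,P_0,Q_1,P_1,\dots,P_{z-1},Q_z$$

defined as follows. The cell $Q_0$ is the root cell containing $p(e)$, and $Q_{i+1}$ is the child of $Q_i$ containing $p(e)$. The entry $P_i$ is the piece of $Q_i$ containing $e$, or $\bot$ if there is none. The record ends at the first cell that is not clean or has the fixed depth.

By (P1), every piece containing $e$ occurs in its record, and $z\ge1$. Since $Q_{z-1}$ is clean,

$$\gamma[Q_z]\le bK|Q_z|. \tag{1}$$

Let $m(e)$ be the number of pieces in the record, and let $a(e)$ be the number of active cells in it. Put $M=\sum_e\gamma(e)m(e)$. This equals $\sum_Q\gamma(F_Q)$, the quantity we want to bound. By (P1) and (P2),

$$\sum_e\gamma(e)a(e)\le\sum_{Q\text{ active}}K|Q|\le12KM. \tag{2}$$

**Ranks.** Let $R$ be a prefix of a record that ends with a cell $Q$. The *rank* of $R$ is the largest height of a tree such that:

- all its vertices $v$ belong to the class and satisfy $Q(v)\subseteq Q$;
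- each of its branches has a witness whose record begins with $R$.

If no such tree exists, the rank is 0. Ranks are at most $t$, and they do not increase when a prefix is extended.

**Claim.** *For each piece $P$ of $Q$, there is at most one child $Q'$ of $Q$ such that $R,P,Q'$ is a prefix of a record and has the same rank as $R$.*

*Proof.* Suppose that $Q'$ and $Q''$ are two such children. Let $h$ be the rank of $R$, and let $v$ be the owner of $P$. Some edge whose record begins with $R$ contains $v$, so $h\ge1$.

Take trees of height $h$ for the two extended prefixes. Their witnesses lie in $P$ and therefore contain $v$. The vertices of one tree have intervals inside $Q'$, and those of the other have intervals inside $Q''$. So the trees are disjoint and have no adjacencies between them. Neither contains $v$, since $Q(v)=Q$. Adding $v$ as a common root gives a tree of height $h+1$ for $R$, a contradiction. ∎

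Call this child the *favoured* child for $(R,P)$. If there is none, designate any child as favoured. A step from a piece to a child that is not favoured lowers the rank. Thus, in the record of $e$, at least $m(e)-t$ pieces are followed by their favoured child.

**Generating a record at random.** Let $\varepsilon=1/(24K)$, and consider the following experiment.

1. Start in a root cell $Q_0$ meeting $(0,1)$, chosen with probability $|Q_0|/3$. These cells have total length at most 3.
2. At an active cell, choose $\bot$ with probability $1-\varepsilon$, and each piece with probability $\varepsilon/(12K)$. At any other cell, choose $\bot$.
3. After $\bot$, move to a uniformly random child. After a piece, move to the favoured child with probability $\frac12$, and otherwise to a uniformly random child.

The experiment stops once it has produced a record. It aborts with any unassigned probability, or when its output is no longer a prefix of a record. Step 2 is legitimate by (P2).

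Compare each step with a uniform choice of child, which has probability $1/b$. Choosing $\bot$ at an active cell contributes an extra factor $1-\varepsilon$. Choosing a piece contributes an extra factor of at least $\varepsilon/(24K)$, and a further factor $b$ if the child is favoured. So the record of $e$ is produced with probability at least

$$\frac{|Q_z|}{3}\,(1-\varepsilon)^{a(e)}\left(\frac{\varepsilon}{24K}\right)^{m(e)}b^{\,m(e)-t}\ \ge\ \frac{|Q_z|}{3}\,b^{-t}\,2^{\xi(e)},$$

where $\xi(e)=\frac L2m(e)-2\varepsilon a(e)$. Here we used $1-\varepsilon\ge2^{-2\varepsilon}$ and $b/(24K)^2\ge\sqrt b$.

The value $\xi(e)$ depends only on the record. By (1), the edges with a given record have total weight at most $bK|Q_z|$. Different records are disjoint events. Summing over all records therefore gives

$$\sum_e\gamma(e)\,2^{\xi(e)}\le3Kb^{t+1}\le2^{(t+2)L}.$$

Since $y\le2^y$ for every real $y$, it follows that $\sum_e\gamma(e)\,(\xi(e)-(t+2)L)\le1$. Together with (2) and $2\varepsilon\cdot12K=1$, this yields

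$$\left(\tfrac L2-1\right)M\le(t+2)LW+1 .$$

As $L\ge4$, we conclude that $M\le4(t+2)W+1\le13tW$. ∎

This completes the proof of Theorem 3.

## 4. Applications and Extensions

### 4.1. Hypertree width and constraint satisfaction

When the ladder index is bounded, we can pass from fractional to integral covers.

**Corollary 9.** *If $H$ has ladder index at most $\lambda$ and $\mathit{adw}(H)\le k$, then*

$$\mathit{hw}(H)=O\big(\lambda^2k\log^2(2k)\log(2\lambda k)\big).$$

*In particular, on a class with BMIP, all five widths are bounded as soon as one of them is.*

*Proof.* By Lemma 2 and Theorem 3, we have $\mathit{fhw}(H)\le w$ for some $w=O(\lambda k\log^2(2k))$. The sets $E(\{v\})$ form a set system on $E$ of VC dimension at most $\lambda$, because $j$ shattered edges yield a ladder of length $j$.

The $\varepsilon$-net theorem [8] states that, for any probability distribution on such a system, $O((\lambda/\varepsilon)\log(2\lambda/\varepsilon))$ points suffice to meet all sets of measure at least $\varepsilon$. Apply it with $\varepsilon=1/w$ to the normalized optimal cover of each bag. This gives $\mathit{ghw}(H)=O(\lambda w\log(2\lambda w))$. Finally, $\mathit{hw}\le3\,\mathit{ghw}+1$ by [1]. ∎

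In the next statement, relations are given as lists of tuples.

**Corollary 10.** *Assume ETH.*

1. *Let $\mathcal H$ be a recursively enumerable class of hypergraphs of bounded branching height. Then $\mathrm{CSP}(\mathcal H)$ is fixed-parameter tractable if and only if it is in polynomial time, if and only if $\mathcal H$ has bounded $\mathit{fhw}$.*
2. *Let $\mathcal A$ be a recursively enumerable class of relational structures whose hypergraphs have bounded ladder index. Then the homomorphism problem with left-hand side in $\mathcal A$ is fixed-parameter tractable if and only if it is in polynomial time, if and only if the cores of the structures in $\mathcal A$ have bounded hypertree width.*

*Proof.* For (1), fixed-parameter tractability implies bounded $\mathit{subw}$ [17, Theorem 1.4]. Theorem 3 then gives bounded $\mathit{fhw}$, which implies polynomial time [7, 15].

For (2), fixed-parameter tractability implies that the cores have bounded $\mathit{subw}$ [3]. A core is a substructure, so its ladder index is no larger than that of the original structure. By Corollary 9, the cores have bounded hypertree width. This implies polynomial time [2]. ∎

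### 4.2. Extension to separators between two sets

Lemma 5 also rounds fractional separators with a loss that does not depend on the size of the hypergraph.

**Corollary 11.** *Let $A,B\subseteq V$. Suppose that $\gamma$ has weight at most $W$, where $W\ge1$, and that every $A$–$B$ path has length at least 1. Then some set $S$ with $\rho^*(S)=O(\mathit{bh}(H)\,W\log(2W))$ meets every $A$–$B$ path.*

*Proof.* For $v$ reachable from $A$, let $D(v)$ be the least length of a path from $A$ to $v$. Apply Lemma 5 to the layout $I_v=[D(v)-\gamma(v),D(v)]$. The intervals along any $A$–$B$ path cover $[0,1]$, so the path meets the resulting slice. ∎

The corresponding bounds in [9] lose a factor proportional to the incidence degeneracy or to the logarithm of the independence number. They avoid the factor $\log(2W)$, so they can be sharper when those parameters are small. Theorem 13 below shows that a logarithmic loss cannot be avoided in Theorem 3.

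### 4.3. Lower bounds and a dichotomy

We extend Example 1 by giving every node several copies. Fix $\ell\ge1$, an abelian group $A$ of order $q$, and maps $\varphi_0,\dots,\varphi_{\ell-1}\colon[0,1)\to A$ that depend only on the first $\ell$ binary digits of their argument.

The vertices on *level* $i$, for $0\le i<\ell$, are the pairs $(Q,z)$, where $Q\subseteq[0,1)$ is a half-open dyadic interval of length $2^{-i}$ and $z\in A$. There are two kinds of edges.

- For $x\in[0,1)$ and $g\in A$, the *long edge* $e(x,g)$ contains on each level $i$ the vertex $(Q,g+\varphi_i(x))$ with $x\in Q$.
- Two distinct vertices on the same level form a *short edge* if at most two intervals of that level lie strictly between their intervals. This includes the case of equal intervals.

For $q=1$, this hypergraph is $M_\ell$.

**Lemma 12.** *Every hypergraph $H$ of this form satisfies $\mathit{fhw}(H)\ge q\ell/8$ and $\mathit{adw}(H)\le137q$.*

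*Proof.* *Lower bound.* Let $\pi$ be the distribution of $e(x,g)$ for uniform $x$ and $g$. On each level, the vertex of this random edge is uniformly distributed. Suppose that $\mathit{fhw}(H)<q\ell/8$, and take a bag $B$ as in (F1) with $\rho^*(B)<q\ell/8$.

Call an interval *full* if all its $q$ vertices lie in $B$. Call a level *cut* if it has two full sibling intervals, and let $u$ be the number of cut levels. The full intervals and their ancestors form a subtree with at least $u$ branching nodes. Its leaves give at least $u$ pairwise disjoint full intervals. Every edge contains at most two of their vertices, so $uq\le2\rho^*(B)$ and hence $u<\ell/4$. Every edge also contains at most two vertices of any one level. So $B$ has fewer than $q\ell/4$ vertices on each level.

More than $\ell/2$ levels $i$ satisfy $2^i\ge\ell/2$, so one of them is not cut. On this level, no three consecutive intervals are full. Its vertices outside $B$ therefore lie in a single component $C$ of $H-B$. Then $\pi(E(C))>1-\ell/(4\cdot2^i)\ge\frac12$, contrary to (F1).

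*Upper bound.* Let $\mu$ be a fractional independent set. Let $I_Q$ be the closed interval with the same centre as $Q$ and three times its length. Adjacent vertices have intersecting intervals $I_Q$. Define

$$T(x)=\{(Q,z):x\in Q\},\qquad S(x,h)=\{(Q,z):x\in I_Q,\ |Q|\le h\},$$

$$R(\alpha,\beta)=\{(Q,z):I_Q\subseteq(\alpha,\beta)\}.$$

A nonempty set $T(x)$ is a union of $q$ long edges, so $\mu(T(x))\le q$.

We apply (F2) to sets $R(\alpha,\beta)$, starting with $R(-2,3)=V$. Writing $h=\beta-\alpha$, we maintain that $S(\alpha,h)$ and $S(\beta,h)$ each have $\mu$-weight at most $45q$. Initially both are empty.

Let $(Q,z)\in N(R(\alpha,\beta))$. Then $I_Q$ contains $\alpha$ or $\beta$. If $|Q|\le h$, the vertex lies in $S(\alpha,h)\cup S(\beta,h)$. Otherwise, $Q$ contains the interval of its neighbour in $R(\alpha,\beta)$, and being longer than $h$, it contains $\alpha$ or $\beta$. The vertex then lies in $T(\alpha)\cup T(\beta)$. Hence $\mu(N(R(\alpha,\beta)))\le92q$.

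Choose $r$ uniformly from the middle third of $(\alpha,\beta)$. All intervals $Q$ that can occur in $S(r,h)$ lie in a fixed window $Y$ of length $5h$. Each occurs with probability at most $9|Q|/h$. Therefore

$$\mathbb E\,\mu(S(r,h))\le\frac9h\int_Y\mu(T(x))\,dx\le45q .$$

Fix an $r$ with $\mu(S(r,h))\le45q$. Put $X=R(\alpha,\beta)\cap S(r,h)$, and recurse on $R(\alpha,r)$ and $R(r,\beta)$. The invariant is preserved. The recursion terminates because $h$ shrinks geometrically, and every bag has $\mu$-weight at most $137q$. ∎

A suitable choice of the maps $\varphi_i$ keeps the branching height far below the number of levels.

**Theorem 13.** *For every integer $t\ge1$ and every power of two $q\ge2$, there is a hypergraph $H$ with*

$$\mathit{bh}(H)\le2t,\qquad\mathit{adw}(H)\le137q,\qquad\mathit{fhw}(H)\ge\tfrac18\,tq\log q .$$

*For $t=1$, it is a $(2,1)$-hypergraph.*

*Proof.* Let $A$ be the field with $q$ elements, and put $s=\log q$ and $\ell=ts$. Group the first $\ell$ binary digits of $x$ into $t$ blocks of $s$ digits, and read these as elements $x_1,\dots,x_t$ of $A$. The levels $(j-1)s,\dots,js-1$ form *band* $j$. For a level $i$ in band $j$, set $\varphi_i(x)=a_ix_j$, where the elements $a_i\in A$ are distinct within each band. Lemma 12 gives both width bounds.

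Suppose that $e(x,g)$ and $e(x',g')$ share two vertices of band $j$. Then $x$ and $x'$ agree in their first $j-1$ blocks. Moreover, $g+ax_j=g'+ax'_j$ holds for two different values of $a$, so $g=g'$ and $x_j=x_j'$. The two edges therefore agree on all of band $j$. For $t=1$, this shows that distinct long edges share at most one vertex. The same is immediate when one of the edges is short.

Now suppose that $H$ has a tree of height $2t+1$. Its witnesses are long edges. Some three vertices $u,v,w$ of one branch, listed in order from the root, lie in a common band. A witness of a branch through the sibling of $w$ contains $u$ and $v$ but not $w$. The witness of the original branch contains all three. This contradicts the previous paragraph. ∎

Finally, consider restrictions that leave edges of size two unconstrained. For a class $\mathcal C$, let $\mathcal C^+$ consist of the hypergraphs obtained from members of $\mathcal C$ by adding any edges of size two.

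**Theorem 14.** *For a class $\mathcal C$ closed under induced subhypergraphs, the following are equivalent:*

1. *$\mathcal C$ has bounded branching height;*
2. *there is a constant $\eta$ with $\mathit{fhw}(H)\le\eta\,\mathit{adw}(H)\log^2(2\,\mathit{adw}(H))$ for all $H\in\mathcal C^+$;*
3. *every subclass of $\mathcal C^+$ of bounded submodular width has bounded fractional hypertree width.*

*Proof.* An edge of size two cannot witness a branch of a tree of height at least three. So if (1) holds, then $\mathcal C^+$ also has bounded branching height, and Theorem 3 gives (2). Statement (2) implies (3) because $\mathit{adw}\le\mathit{subw}$.

Suppose that (1) fails. For every $\ell$, the class $\mathcal C$ then contains a hypergraph whose maximal edges are the branches of a complete binary tree with $\ell$ levels. Adding the short edges gives $M_\ell$, possibly with further edges that are contained in branches. Such edges affect neither $\mathit{adw}$ nor $\mathit{fhw}$.

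By Lemma 12, these members of $\mathcal C^+$ have bounded $\mathit{adw}$ and unbounded $\mathit{fhw}$. A class of bounded $\mathit{adw}$ has bounded $\mathit{subw}$ [17, Theorem 1.5]. Hence (3) fails. ∎

## 5. Conclusion & Open Questions

### 5.1. Conclusion

The binary trees in Marx's example occur in every separation of submodular width from fractional hypertree width. For fixed adaptive width, fractional hypertree width grows at most linearly with the height of the largest tree, and linear growth is attained. Bounded multi-intersection excludes large trees, as does bounded ladder index. Bounded VC dimension does not, by Example 1.

### 5.2. The remaining logarithm

Theorems 3 and 13 differ by one logarithmic factor. The proof of the upper bound loses one logarithm in Lemma 5 and another in the ball growing of Lemma 7.

**Open Question 1.** Does $\mathit{fhw}(H)=O(tk\log(2k))$ hold whenever $\mathit{bh}(H)\le t$ and $\mathit{adw}(H)\le k$?

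### 5.3. From trees to certificates of large width

A tree alone has fractional hypertree width 1. In Example 1, the width becomes large only when the nodes of each level are linked. Our proof extracts the tree, but it does not describe these links.

**Open Question 2.** Is there an explicit family of trees with linked levels such that, at bounded adaptive width, fractional hypertree width is large exactly when a large member of the family is present in a suitable sense?
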